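\documentclass[]{amsart}

\def\bn{\mathbb{N}}
\def\bz{\mathbb{Z}}
\def\bc{\mathbb{C}}
\def\h{\mathcal{H}}
\def\k{\mathcal{K}}
\def\en{\mathcal{E}}

\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\supp}{{\rm s}}
\newcommand{\fixa}{{\mathcal F}_a}
\newcommand{\weakc}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fixed points of L\"uders operators]{Fixed points of L\"uders operators: type I, injectivity and non-signalling correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For positive operators $a_1,\ldots,a_n$ on a separable Hilbert space $\h$ with $\sum a_j^2=1$, let $\fixa$ be the space of fixed points of the map $x\mapsto\sum a_jxa_j$ on $\bh$. Let $A$ be any unital C$^*$-algebra on $\h$. We prove that $\fixa$ is the commutant of the $a_j$ for every choice of the $a_j$ in $A$ if and only if the weak closure $\weakc{A}$ is finite of type I, and that $\fixa=A'$ for some choice if and only if $\weakc{A}$ is injective. In both statements $n=3$ suffices, and this is optimal. If the $a_j$ are to generate a given properly infinite von Neumann algebra $M$, then every injective extension of $M'$ with separable predual occurs as $\fixa$. Finally, we show that every non-signalling correlation with positive probabilities is produced by two families of L\"uders measurements which do not disturb each other in any state. Thus this form of causality implies neither commutativity nor any Tsirelson bound.
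\end{abstract}

\maketitle

\section{Introduction and notation}

A quantum measurement with finitely many outcomes is described by positive operators $a_1,\ldots,a_n$ on a separable Hilbert space $\h$ such that $\sum a_j^2=1$. We call $a=(a_j)$ a {\em L\"uders tuple}; the operators $a_j^2$ are its {\em effects}. If the outcome is not recorded, the measurement acts on $\bh$ by the L\"uders operator
\begin{equation}\label{1}\Psi_a(x)=\sum_{j=1}^na_jxa_j.\end{equation}
The space $\fixa$ of fixed points of $\Psi_a$ consists of the quantities which the measurement does not disturb. It contains the commutant $\{a\}'$ of the operators $a_j$, and we say that $a$ has the {\em L\"uders property} if $\fixa=\{a\}'$.

By the classical theorem of L\"uders this property holds if the $a_j$ are projections. Busch and Singh \cite{BS}, whose aim was to derive local commutativity from Einstein causality, proved it for $n=2$ and expected it in general. But $\fixa$ is always an injective operator system, so the property fails if $\{a\}'$ is not injective. This was noticed by Arias, Gheondea and Gudder \cite{AGG}, and an example with $n=3$ is in \cite{LW}. The question raised in \cite{AGG}, whether injectivity is also sufficient, was answered in the negative by Magajna \cite{M}, who used nine operators from an irreducibly represented Cuntz algebra. For commuting operators the property always holds (see \cite{M} and the references there).

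The space $\fixa$ is a noncommutative Poisson boundary in the sense of Izumi \cite{I}, and the strongest general results come from the theory of such boundaries, developed by Das and Peterson \cite{DP} for finite von Neumann algebras and by Zhou \cite{Z2} for arbitrary ones. For a finite algebra $M$, Zhou \cite{Z} proved that some average of inner automorphisms has only the fixed points $M'$ if and only if $M$ is injective. He also proved that all unital trace preserving maps $x\mapsto\sum z_j^*xz_j$, whose coefficients generate a weakly dense subalgebra of $M$, have only these fixed points if and only if $M$ is of type I. (This already gives a negative answer to the last problem in \cite{M}.) In these theorems infinitely many coefficients are allowed, and they are chosen freely in $M$. Their models are the characterizations of amenable groups \cite{KV}, \cite{R} and of Choquet--Deny groups \cite{FHTV}, both of which become false for finitely supported measures. Indeed, some amenable groups have a nontrivial boundary for every nondegenerate measure of finite entropy \cite{E}, while on groups of intermediate growth all finitely supported measures have trivial boundary \cite{KV}.

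We shall see that for operators three positive coefficients are enough, that they can be taken from any weakly dense C$^*$-subalgebra, and that no trace is needed. For a unital C$^*$-algebra $A\subseteq\bh$ with weak closure $\weakc{A}$ we prove (Theorems \ref{thA} and \ref{thB}) that
\begin{align*}
\mbox{all L\"uders triples in $A$ have the L\"uders property}&\iff\mbox{$\weakc{A}$ is finite of type I},\\
\mbox{$\fixa=A'$ for some L\"uders triple $a$ in $A$}&\iff\mbox{$\weakc{A}$ is injective}.
\end{align*}
So the phenomenon found in \cite{M} occurs in every irreducible algebra on an infinite dimensional space, even in $\bc1+{\rm K}(\h)$, where ${\rm K}(\h)$ denotes the compact operators. The second equivalence gives the correct relation between injectivity and the equality $\fixa=A'$. In the properly infinite case we also determine all the spaces $\fixa$ that can occur (Theorem \ref{thC}).

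We then return to the question which motivated \cite{BS}. In the examples above one measurement leaves undisturbed an operator which does not commute with it. Causality demands more: each of two observers must leave the effects of the other undisturbed. In finite dimensions this forces their measurements to commute, and so their correlations obey Tsirelson's bounds \cite{Ts}. We prove (Theorem \ref{thD}) that in infinite dimensions such measurements produce {\em every} non-signalling correlation whose probabilities are positive, regardless of which observer measures first. In particular they come arbitrarily close to the Popescu--Rohrlich box \cite{PR}.

Our starting point is the idea of \cite{M}: an operator whose commutators with the $a_j$ are Hilbert--Schmidt can be corrected to a fixed point. There the correction needs the absence of amenable traces. In Section 2 we replace this hypothesis by a much weaker one, analogous to the transience of a network, and obtain two basic examples. In Section 3 they are transplanted into every algebra whose weak closure is not finite of type I. In Section 4 we show that an injective algebra can be approximated by products of matrix algebras from within any weakly dense C$^*$-subalgebra, and we deduce the results on injectivity. Section 5, on correlations, can be read independently.

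All Hilbert spaces are separable. We write $\supp(d)$ for the support projection of a positive operator $d$, and $1_I(d)$ for its spectral projections. We denote by $E_a$ a point-weak* cluster point of the Ces\`aro means of the powers of $\Psi_a$. It is a unital completely positive projection onto $\fixa$ and an $\{a\}'$-bimodule map, and $E_a\Psi_a=E_a$. A direct computation gives
\begin{equation}\label{2}\sum_j[a_j,x]^*[a_j,x]=\Psi_a(x^*x)-x^*x\ \ \ (x\in\fixa).\end{equation}
A pair $h=(h_1,h_2)$ of selfadjoint operators is called {\em small} if $\|h_1\|+\|h_2\|<1/3$. It determines the L\"uders triple
\begin{equation}\label{3}a(h)=\left((\tfrac13+h_1)^{1/2},\,(\tfrac13+h_2)^{1/2},\,(\tfrac13-h_1-h_2)^{1/2}\right).\end{equation}
Standard facts about von Neumann algebras, for which we refer to \cite{T}, are used freely.

\section{Fixed points of finite energy}

\begin{re}\label{re1}The L\"uders property passes to restrictions to reducing subspaces, since a fixed point can be extended by $0$. It is also preserved by isomorphisms of the von Neumann algebra $\{a\}''$. Indeed, an isomorphism becomes spatial after an infinite ampliation, and the fixed points of the ampliated tuple are the bounded matrices with entries in $\fixa$.
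\end{re}

Let $N\subseteq\bh$ be a von Neumann algebra with a faithful normal semifinite trace $\tr$, and let $\|x\|_2=\tr(x^*x)^{1/2}$. For a pair $h$ of selfadjoint elements of $N$ we set
$$\en(x)=\|[h_1,x]\|_2+\|[h_2,x]\|_2\in[0,\infty]\ \ \ (x\in N).$$
The following proposition is an operator form of the Royden decomposition on networks \cite[Chapter 9]{LP}. For the analogy between norms of commutators and capacity see Voiculescu \cite{V}.

\begin{pr}\label{pr1}Let $h$ be a small pair in $N$. Suppose that some $y\in N$ satisfies
\begin{equation}\label{21}\en(y)<\infty\ \ \ \mbox{and}\ \ \ \inf\{\en(y+z):\ z\in N,\ \|z\|_2<\infty\}>0.\end{equation}
Then $a=a(h)$ does not have the L\"uders property.
\end{pr}

\begin{proof}Put $\partial x=([a_j,x])_{j=1}^3$. Expanding the square roots in (\ref{3}) into power series, and using $h_j=a_j^2-\frac13$, we see that $\|\partial x\|_2$ and $\en(x)$ are bounded by constant multiples of each other. As an operator from $L^2(N)$ to $L^2(N)^3$, $\partial$ has the adjoint $\partial^*w=\sum[a_j,w_j]$. For all $x$ we have
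$$\sum_j[a_j,[a_j,x]]=2(x-\Psi_a(x)).$$
Since $\Psi_a$ is a positive operator on the Hilbert space $L^2(N)$, it follows that $\|\partial\|^2\leq2$.

Let $y_n=\Psi_a^n(y)$. By induction $y_{n+1}=y_n-\frac12\partial^*(\partial y_n)$, $\|y_n-y\|_2<\infty$ and
$$\partial y_n=(1-\tfrac12\partial\partial^*)^n\partial y.$$
By the spectral theorem $\partial y_n$ converges in $L^2(N)^3$ to some $w$, and $w\ne0$ by (\ref{21}). The fixed point $x=E_a(y)$ is a weak* cluster point of the Ces\`aro means of $(y_n)$. Pairing with elements of $L^1(N)\cap L^2(N)$ gives $\partial x=w\ne0$.
\end{proof}

\begin{pr}\label{pr2}(i) There is a small pair $h$ of compact operators such that $a(h)$ does not have the L\"uders property.

(ii) There is a small pair $h$ in a UHF algebra $U$ such that $a(h)$ does not have the L\"uders property in the tracial representation of $U$.
\end{pr}

\begin{proof}Let $X$ be the set of finite words in the letters $1,2,3$. Let $s_{n,j}$ be the permutation of $X$ which exchanges $v$ and $vj$ for all words $v$ of length $n$ and fixes the other words. We regard it also as a unitary on $\ell^2(X)$. For $i=1,2$ and $n\geq1$ let $\sigma_n^i$ be the diagonal density matrix of the uniform distribution on the words of length $n$ that begin with $i$. Let $\sigma_0^1=\sigma_0^2$ be concentrated at the empty word.

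In case (i) let $N={\rm B}(\ell^2(X))$, let $e_n$ be the projection onto the words of length $n$, and put
$$t_{n,j}=3^{-1/2}s_{n,j}e_n,\ \ \ \rho_n^i=\sigma_n^i.$$

In case (ii) let $\Lambda$ be the group of finitely supported permutations of $X$, with regular representation $\lambda$. (This group is a classical source of nontrivial boundaries \cite{KV}.) In the CAR algebra $C$, acting in its tracial representation, choose mutually orthogonal projections $f_n$ ($n\geq0$) of trace $2^{-n-1}$ and partial isometries $u_{n,1},u_{n,2}$ with $u_{n,k}u_{n,k}^*=f_{n+1}$ and $\sum_ku_{n,k}^*u_{n,k}=f_n$. Let $N=\weakc{C}\,\overline{\otimes}\,\lambda(\Lambda)''\,\overline{\otimes}\,{\rm B}(\ell^2(X))$ with the product trace, let $e_n=f_n\otimes1\otimes1$, and put
$$t_{n,(k,j)}=3^{-1/2}u_{n,k}\otimes\lambda(s_{n,j})\otimes s_{n,j},\ \ \ \rho_n^i=2^{n+1}f_n\otimes1\otimes\sigma_n^i.$$

In both cases $\sum e_n=1$, and we have contractions $t_{n,\alpha}\in e_{n+1}Ne_n$, which we number by $\alpha=1,\ldots,r$ ($r=3$ or $6$). Moreover $\tr\rho_n^i=1$, $\|\rho_n^i\|_2^2=O((2/3)^n)$ and
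\begin{equation}\label{22}\sum_{\alpha}t_{n,\alpha}^*t_{n,\alpha}=e_n,\ \ \ \sum_{\alpha}t_{n,\alpha}\rho_n^it_{n,\alpha}^*=\rho_{n+1}^i\ \ \ (n\geq1).\end{equation}
For $n=0$ the identities (\ref{22}) hold if the sums are restricted to the indices with $j=i$ and multiplied by $3$. With $\varepsilon_{\alpha\beta}$ the matrix units of ${\rm M}_r(\bc)$, define in ${\rm M}_r(N)$
\begin{align*}h_1&=\sum_{n,\alpha}\frac{1}{rn+\alpha}\,\varepsilon_{\alpha\alpha}\otimes e_n,\\
h_2&=\sum_n\frac{1}{(n+1)^2}\Big(\sum_{\alpha\ne\beta}\varepsilon_{\alpha\beta}\otimes e_n+\sum_{\alpha}\varepsilon_{\alpha\alpha}\otimes(t_{n,\alpha}+t_{n,\alpha}^*)\Big).\end{align*}
Both series converge in norm. We shall verify (\ref{21}), which is not affected if $h$ is afterwards multiplied by a constant to make it small.

Let $x\in{\rm M}_r(N)$, let $P_k$ be the eigenprojection of $h_1$ for $1/k$, and let $x^{\circ}=x-\sum P_kxP_k$. Since $|1/k-1/l|\geq1/(2k^2)$ for $l\ne k$, both $\|h_1^2x^{\circ}\|_2$ and $\|x^{\circ}h_1^2\|_2$ are at most $2\|[h_1,x]\|_2$. The blocks $P_kh_2P_l$ vanish for $|k-l|>r$ and have norm $O(l^{-2})$, so $h_2=bh_1^2=h_1^2b^*$ for a bounded $b$. Hence $\|[h_2,x-x^{\circ}]\|_2\leq c\,\en(x)$, where $c$ denotes a constant independent of $x$ and $n$. Put $x_{n,\alpha}=e_nx_{\alpha\alpha}e_n$. Among the blocks of the last commutator are
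$$(n+1)^{-2}(x_{n,\beta}-x_{n,\alpha})\ \ \ \mbox{and}\ \ \ (n+1)^{-2}(t_{n,\alpha}x_{n,\alpha}-x_{n+1,\alpha}t_{n,\alpha}).$$
Thus the elements $x_n=x_{n,1}$ satisfy $\|x_{n+1}t_{n,\alpha}-t_{n,\alpha}x_n\|_2\leq c(n+1)^2\en(x)$. By (\ref{22})
$$\tr(\rho_{n+1}^ix_{n+1})-\tr(\rho_n^ix_n)=\sum_{\alpha}\tr\left(\rho_n^it_{n,\alpha}^*(x_{n+1}t_{n,\alpha}-t_{n,\alpha}x_n)\right),$$
with the indicated modification for $n=0$. Since $\sum(n+1)^2\|\rho_n^i\|_2<\infty$ and $\rho_0^1=\rho_0^2$, we conclude that
\begin{equation}\label{23}|\tr(\rho_n^1x_n)-\tr(\rho_n^2x_n)|\leq c\,\en(x)\ \ \ \mbox{for all}\ n.\end{equation}

Let $y$ be the projection onto the words beginning with $1$, tensored with the identity in the other factors. It commutes with all $e_n$ and with all $t_{n,\alpha}$ for $n\geq1$, and $\|[t_{0,\alpha},y]\|_2<\infty$. So $\en(y)<\infty$. If $x=y+z$ with $\|z\|_2<\infty$, then the left side of (\ref{23}) tends to $1$, because $\|\rho_n^i\|_2\to0$. This proves (\ref{21}), so Proposition \ref{pr1} applies.

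In case (i) the $h_j$ are compact. In case (ii), by Fell's absorption principle, $h$ is unitarily equivalent to a multiple of a pair in ${\rm M}_6(\bc)\otimes C\otimes{\rm C}^*_r(\Lambda)$. Now $\Lambda$ is an increasing union of finite groups $\Lambda_k$, so ${\rm C}^*_r(\Lambda)$ has a trace preserving embedding into the UHF algebra $\varinjlim{\rm B}(\ell^2(\Lambda_k))$. Such an embedding extends to the weak closures in the tracial representations, and Remark \ref{re1} completes the proof.
\end{proof}

\section{Algebras in which the L\"uders theorem holds}

The next proposition follows from Zhou's theorem \cite{Z} quoted in the Introduction. We include a short proof.

\begin{pr}\label{pr3}If $M=\{a\}''$ is finite of type I, then $\fixa=M'$.
\end{pr}

\begin{proof}Let $Z$ be the centre of $M$ and $E=E_a$. A faithful normal tracial state $\tau$ on $M$ is preserved by $\Psi_a$, so $\fixa\cap M=Z$ by (\ref{2}). Thus $E|M$ is the $\tau$-preserving conditional expectation onto $Z$; in particular it is normal.

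The set $J=\{y\in\bh:\,E(y^*y)=0\}$ is a left ideal on which $E$ vanishes, and $Ja_j\subseteq J$ since $a_jy^*ya_j\leq\Psi_a(y^*y)$. Let $x\in\fixa$. By (\ref{2}) $[a_j,x]\in J$, hence $[w,x]\in J$ for every polynomial $w$ in the $a_j$. Using the Choi--Effros identities \cite{CE} and $E(w)\in Z$, we get
$$E(w)x=E(E(w)x)=E(wx)=E(xw)=E(xE(w))=xE(w).$$
The elements $E(w)$ are weak* dense in $Z$, so $x$ commutes with $Z$. We may therefore assume that $M={\rm M}_n(\bc)\otimes Z$, with matrix units $e_{kl}$. Then $x=\sum e_{kl}x_{kl}$, where $x_{kl}=\sum_me_{mk}xe_{lm}\in M'$, and $x=E(x)=\sum E(e_{kl})x_{kl}\in M'$.
\end{proof}

The following lemma combines Kaplansky's density theorem with the projectivity of cones over finite dimensional algebras \cite{L}. We repeat the usual argument, because we have to keep track of the supports.

\begin{lemma}\label{le1}Let $d_1,\ldots,d_m\in A$ be positive, with mutually orthogonal supports $p_i$. Put $d=\sum d_i$ and let $D$ be the norm closure of $dAd$. Let $G\subseteq\weakc{A}$ be a finite dimensional $*$-subalgebra with a system of matrix units in which each diagonal unit lies under some $p_i$. Then there are $*$-homomorphisms $\pi_{\nu}:G\to\weakc{A}$ and positive contractions $g_{\nu}\in D$ ($\nu\in\bn$) such that:

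(i) $g_{\nu}$ commutes with $\pi_{\nu}(G)$ and with the $p_i$, and $\supp(g_{\nu})=\pi_{\nu}(1_G)$;

(ii) $\pi_{\nu}(f)\leq p_i$ for each diagonal unit $f\leq p_i$;

(iii) if $x\in G$ and $\omega\in C[0,1]$ vanishes at $0$, then $\omega(g_{\nu})\pi_{\nu}(x)$ lies in $D$ and converges strongly* to $\omega(1)x$.
\end{lemma}

\begin{proof}Note that $p_iD\subseteq D$ and that $D$ is weakly dense in $p\weakc{A}p$, where $p=\sum p_i$. Let $\mathcal C$ be the C$^*$-algebra of strongly* convergent sequences in $D$. The limit map $\mathcal C\to p\weakc{A}p$ is a surjective $*$-homomorphism. Number the diagonal units as $f_1,f_2,\ldots$, and lift $\sum rf_r$ to a selfadjoint $c\in\mathcal C$. Replacing $c$ by $\sum p_icp_i$, we may assume that it commutes with the $p_i$. Applying to $c$ bump functions with disjoint supports and multiplying by the appropriate $p_i$, we lift the diagonal units to mutually orthogonal positive contractions, each lying under the same $p_i$ as the unit it lifts.

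Consider one summand of $G$, with matrix units $f_{kl}$ ($k,l\leq n$). Let $c_k$ be the above lift of $f_{kk}$, and $y_k$ a contractive lift of $f_{k1}$. Put
$$x_1=c_1,\ \ \ x_k=c_ky_k|x_{k-1}|\ \ (2\leq k\leq n),\ \ \ b=|x_n|.$$
Then $x_k$ lifts $f_{k1}$ and $b^2\leq|x_k|^2$. Take the polar decompositions $x_k=u_k|x_k|$ termwise, and let $v_k=u_k\supp(b)$. These partial isometries have a common initial projection, and $v_kv_k^*\leq\supp(c_k)$. Since $\|v_kb-x_k(|x_k|+\varepsilon)^{-1}b\|\leq\varepsilon$ for all $\varepsilon>0$, the element $v_kb$ is in $\mathcal C$ and lifts $f_{k1}$. Define $\pi(f_{kl})=v_kv_l^*$ and $g=\sum v_kb^2v_k^*$, and add over the summands of $G$. The terms of these sequences satisfy (i) and (ii). As $g\pi(f_{kl})=(v_kb)(v_lb)^*$, they satisfy (iii) for polynomials $\omega$, hence for all $\omega$.
\end{proof}

For a closed subspace $\k\subseteq\h$, the elements of $A$ which are reduced by $\k$ form a C$^*$-algebra. We denote by $A_{\k}$ the C$^*$-algebra of their restrictions to $\k$. The next lemma adapts the method of Glimm \cite{G} to a prescribed representation.

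\begin{lemma}\label{le2}(i) If $\weakc{A}$ is properly infinite, then ${\rm K}(\k)\subseteq A_{\k}$ for some infinite dimensional $\k$.

(ii) If $\weakc{A}$ is of type II$_1$ and $U$ is a UHF algebra, then for some $\k\ne0$ the algebra $A_{\k}$ contains a unital copy of $U$ whose weak closure is finite.
\end{lemma}

\begin{proof}(i) Fix a normal state $\varphi$ on $\weakc{A}$. We construct contractions $x_n\in A$ and decreasing sequences of projections $r_n,s_n,z_n\in\weakc{A}$, starting with $r_0=s_0=z_0=1$. Here $r_n$ and $s_n$ will be supports of positive elements of $A$, $z_n$ will be central, and
\begin{equation}\label{31}z_nr_n\sim z_n,\ \ \ \varphi(z_ns_n)>\tfrac12,\ \ \ x_n=(r_{n-1}-r_n)x_n,\ \ \ |x_n|s_n=s_n.\end{equation}

Suppose that $r=\supp(c)$, $s=\supp(g)$ and $z$ have been obtained at stage $n-1$, where $c,g\in A$ are positive contractions. Choose $m$ with $\varphi(zs)>\frac12+\frac1m$. There are partial isometries $w_1,\ldots,w_m\in\weakc{A}$ with initial projection $zs$ and mutually orthogonal ranges under $r$. Approximate $\sum iw_iw_i^*$ strongly by a bounded sequence of selfadjoint elements $f$ from the norm closure of $cAc$. Approximate each $w_i$ strongly* by contractions $y_i\in A$ with $y_i=y_is$ (multiply Kaplansky approximants by $g^{1/\nu}$). Let $J_i=[i-\frac13,i+\frac13]$, and let $0\leq\omega_i\leq1$ be a continuous function supported in $J_i$ with $\omega_i(i)=1$. Then $b_i=\omega_i(f)y_i$ tends strongly* to $w_i$. So we may fix the approximants in such a way that the projections $s^{(i)}=\supp((|b_i|-\frac12)_+)\leq s$ satisfy $\varphi(zs^{(i)})>\frac12+\frac1m$ for all $i$.

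The projection $r^{(i)}=r-1_{J_i}(f)$ is the support of $\psi_i(f)c\psi_i(f)\in A$, where $\psi_i$ is the distance to $J_i$. Let $z^{(i)}\leq z$ be the largest central projection such that $z^{(i)}r^{(i)}$ is finite. For $i\ne j$ we have $r^{(i)}\vee r^{(j)}=r$, so $z^{(i)}z^{(j)}r$ is finite, and therefore $z^{(i)}z^{(j)}=0$. Choose $i$ with $\varphi(z^{(i)})\leq1/m$ and put
$$r_n=r^{(i)},\ \ \ s_n=s^{(i)},\ \ \ z_n=z-z^{(i)},\ \ \ x_n=b_i\max(|b_i|,\tfrac12)^{-1}.$$
The projection $z_nr_n$ is properly infinite with central support $z_n$, hence equivalent to $z_n$. The rest of (\ref{31}) is clear.

Now $\bigwedge s_n\ne0$; let $\zeta$ be a unit vector in its range. Then $x_m^*x_n\zeta=\delta_{mn}\zeta$. So the vectors $x_n\zeta$ are orthonormal, their closed span $\k$ reduces all $x_mx_n^*$, and these operators act on $\k$ as matrix units.

(ii) Write $U=\bigotimes_n{\rm M}_{k_n}(\bc)$ and let $\tau$ be a faithful normal tracial state on $\weakc{A}$. Start with $d_0=p_0=1$. Given a positive $d_{n-1}\in A$ with support $p_{n-1}$, apply Lemma \ref{le1} to a unital copy of ${\rm M}_{k_n}(\bc)$ in $p_{n-1}\weakc{A}p_{n-1}$. For $(\pi,g)=(\pi_{\nu},g_{\nu})$ put
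$$x_{n,k}=\min(2g,1)\pi(f_{k1}),\ \ \ d_n=(2g-1)_+\pi(f_{11}),\ \ \ p_n=\supp(d_n).$$
Then $x_{n,k}$ and $d_n$ are in $A$, and for large $\nu$ we have $k_n\tau(p_n)\geq(1-2^{-n})\tau(p_{n-1})$. Also
$$x_{n,k}=p_{n-1}x_{n,k},\ \ \ x_{n,k}^*x_{n,l}\,p_n=\delta_{kl}\,p_n.$$
For a word $\kappa$ of length $n$ let $x_{\kappa}=x_{1,\kappa(1)}\cdots x_{n,\kappa(n)}$ and $v_{\kappa}=x_{\kappa}p_n$. By induction $x_{\lambda}^*v_{\kappa}=\delta_{\lambda\kappa}p_n$ for words of length $n$. The projections $q_n=\sum_{|\kappa|=n}v_{\kappa}v_{\kappa}^*$ decrease, and their limit $q$ has trace at least $\prod(1-2^{-n})>0$. For $|\kappa|=|\lambda|=n\leq m$ we have
$$x_{\kappa}x_{\lambda}^*q_m=\sum_{\mu}v_{\kappa\mu}v_{\lambda\mu}^*=q_mx_{\kappa}x_{\lambda}^*,$$
where $\mu$ runs over the continuations to length $m$. Hence $\k=q\h$ reduces all $x_{\kappa}x_{\lambda}^*$, and their restrictions are the matrix units of a unital copy of $U$ in the finite algebra $q\weakc{A}q$.
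\end{proof}

\begin{theorem}\label{thA}For a unital C$^*$-algebra $A\subseteq\bh$ the following are equivalent:

(i) $\weakc{A}$ is finite of type I;

(ii) every L\"uders tuple in $A$ has the L\"uders property;

(iii) every L\"uders triple in $A$ has the L\"uders property.
\end{theorem}

\begin{proof}Von Neumann subalgebras of a finite type I algebra are finite of type I, so (i) implies (ii) by Proposition \ref{pr3}. Clearly (ii) implies (iii).

If (i) fails, then $z\weakc{A}$ is properly infinite or of type II$_1$ for some central projection $z\ne0$. Apply Lemma \ref{le2} to $A|z\h$, with $U$ as in Proposition \ref{pr2}. Since $U$ has a unique trace, a representation of $U$ with finite weak closure is quasi-equivalent to the tracial one. So in both cases Proposition \ref{pr2} and Remark \ref{re1} give a subspace $\k$ and a small pair $h$ in $A_{\k}$ such that $a(h)$ does not have the L\"uders property. Lift $h$ to a small pair $\tilde h$ in $A$ which is reduced by $\k$. Then $a(\tilde h)|\k=a(h)$, so (iii) fails by Remark \ref{re1}.
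\end{proof}

\begin{co}The L\"uders tuples of a separable unital C$^*$-algebra all have the L\"uders property in all representations if and only if its irreducible representations are finite dimensional.
\end{co}

\begin{proof}By the central decomposition, the last condition holds if and only if all representations generate finite type I algebras.
\end{proof}

\section{Injective algebras as spaces of fixed points}

By Connes' theorem \cite{C} (see \cite[Chapter XVI]{T} for non-factors), an injective von Neumann algebra with separable predual is generated by an increasing sequence of finite dimensional subalgebras. A weakly dense C$^*$-subalgebra may have no nontrivial projections, but the following substitute is always available.

\begin{pr}\label{pr4}If $M=\weakc{A}$ is injective, then there are von Neumann subalgebras $F_1\subseteq F_2\subseteq\ldots$ of $M$, each a direct product of countably many matrix algebras, such that $\bigcup_n(A\cap F_n)$ is weakly dense in $M$.
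\end{pr}

\begin{proof}Call a unital von Neumann subalgebra $F\subseteq M$ {\em adapted} if it is a countable product of matrix algebras, with matrix units $e^i_{kl}$ for which there are positive $d_i\in A$ satisfying
$$\supp(d_i)=e^i_{11}\ \ \ \mbox{and}\ \ \ e^i_{k1}d_i\in A\ \ \mbox{for all}\ k.$$
The algebra $\bc1$ is adapted. We shall show that, given an adapted $F$, any finite subset of $M$ can be approximated strongly* from $A\cap\tilde F$ for a suitable adapted $\tilde F\supseteq F$. By functional calculus, selfadjoint contractions are then approximated by selfadjoint contractions. The proposition follows by induction, since the unit ball of $M$ is strongly separable and metrizable.

Cutting by a central projection of $F$ close to $1$, we need only approximate operators of the form $\sum e^i_{k1}x^{ij}_{kl}e^j_{1l}$, where $i,j\leq m$ and $x^{ij}_{kl}\in pMp$. Here $p_i=e^i_{11}$ and $p=p_1+\ldots+p_m$.

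We first approximate the $x^{ij}_{kl}$ from a finite dimensional algebra $G$ as in Lemma \ref{le1}. Fix a faithful normal semifinite trace on the type II part of $M$. Let $e$ be a projection with central support $1$ which is abelian on the type I part, has trace less than $\varepsilon$ on the type II part, and is the identity on the type III part. Take a maximal orthogonal family of nonzero projections $q_{il}\leq p_i$ such that $q_{il}\sim ez_{il}$ for some central projections $z_{il}$. By comparison, the remainder $p_i-\sum_lq_{il}$ is subequivalent to $e$. By maximality it then vanishes on the parts of type I and III, and so it tends strongly to $0$ with $\varepsilon$. Hence $p$ is approximated by a sum $p'$ of finitely many $q_{il}$. If $z$ runs over the atoms of the Boolean algebra generated by the corresponding $z_{il}$, then
$$p'Mp'\cong\bigoplus_z{\rm M}_{n(z)}(\bc)\otimes zeMe,$$
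where the diagonal units of ${\rm M}_{n(z)}(\bc)$ are the nonzero $zq_{il}$. Each $zeMe$ is injective. By Connes' theorem we may take $G=\bigoplus_z{\rm M}_{n(z)}(\bc)\otimes G_z$, with $G_z\subseteq zeMe$ finite dimensional and large enough. Denote the matrix units of $G$ by $f^s_{kl}$.

Let $D$, $\pi_{\nu}$ and $g_{\nu}$ be given by Lemma \ref{le1}. Note that $e^i_{k1}D$ and $e^i_{k1}De^j_{1l}$ are contained in $A$ for $i,j\leq m$. There are uncountably many disjoint Cantor sets in $(0,1)$, so one of them is null for the spectral measures of all $g_{\nu}$. Let $\chi$ be a continuous function with $\chi(0)=0$ and $\chi(1)=1$, constant on each component of the complement of this set in $[0,1]$. Let $I_0$ be the component containing $0$. For $(\pi,g)=(\pi_{\nu},g_{\nu})$ consider
$$N=\Big(\bigoplus_{i\leq m}\bc\,p_i1_{I_0}(g)\Big)\oplus\prod_{I\ne I_0}1_I(g)\pi(G),$$
where $I$ runs over the other components. This von Neumann subalgebra of $pMp$ contains the $p_i$ and $\chi(g)\pi(G)$. Let $\tilde F$ be generated by $F$ and $N$. For $y^{ij}_{kl}\in G$ the operator $\sum e^i_{k1}\chi(g)\pi(y^{ij}_{kl})e^j_{1l}$ lies in $A\cap\tilde F$, and it tends strongly* to $\sum e^i_{k1}y^{ij}_{kl}e^j_{1l}$ as $\nu\to\infty$.

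It remains to see that $\tilde F$ is adapted. It is the product of the summands of $F$ with index $i>m$ and of one matrix algebra for each nonzero summand of $N$. For each component $I$ let $\omega_I\geq0$ be continuous and positive exactly on $I$. The summand with indices $I\ne I_0$ and $s$ has matrix units whose first column consists of the operators $e^i_{k1}1_I(g)\pi(f^s_{l1})$, where $f^s_{ll}\leq p_i$. For it we take the positive element $\omega_I(g)\pi(f^s_{11})\in D$. The summand with indices $I_0$ and $i$ has the first column $e^i_{k1}1_{I_0}(g)$, and for it we take $\omega_{I_0}(g)d_i\omega_{I_0}(g)\in D$. These elements have the required supports, and their products with the columns lie in the spaces $e^i_{k1}D\subseteq A$.
\end{proof}

\begin{theorem}\label{thB}The weak closure of a unital C$^*$-algebra $A\subseteq\bh$ is injective if and only if $\fixa=A'$ for some L\"uders triple $a$ in $A$.
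\end{theorem}

\begin{proof}If $\fixa=A'$, then $E_a$ is a conditional expectation onto $A'$, so $A'$ and $\weakc{A}$ are injective, as observed in \cite{AGG}.

Conversely, let $A_n=A\cap F_n$, with $F_n$ as in Proposition \ref{pr4}, and let $\Omega$ be the set of small pairs in the norm closure of $\bigcup A_n$. It is open in a real Banach space. Let $t$ be a trace class operator which, as a functional on $\bh$, annihilates $A'$. For $\varepsilon>0$ put
$$\Omega(t,\varepsilon)=\{h\in\Omega:\ \|t|{\mathcal F}_{a(h)}\|<\varepsilon\}.$$
By the Hahn--Banach theorem $\|t|\fixa\|=\inf_s\|t-(s-\Psi_a(s))\|_1$, where $s$ runs over the trace class. So $\Omega(t,\varepsilon)$ is open.

To prove that it is dense, let $V\subseteq\Omega$ be open and nonempty. Since $\bigcap A_n'=A'$, weak* compactness gives $\|t|A_n'\|\to0$. Choose $n$ such that $\|t|A_n'\|<\varepsilon$ and $V$ contains a pair from $A_n$. The algebra $\weakc{A_n}\subseteq F_n$ has a separating family of finite dimensional normal representations, so it is a countable product of matrix algebras. The map from $A_n$ to each finite subproduct is surjective, hence open. In a finite dimensional C$^*$-algebra the generating selfadjoint pairs form a dense open set. So by Baire's theorem $V$ contains a pair $h$ from $A_n$ which generates every finite subproduct. The coordinate representations of $h$ are then irreducible and mutually inequivalent, so $h$ generates $\weakc{A_n}$. By Proposition \ref{pr3} ${\mathcal F}_{a(h)}=A_n'$, hence $h\in\Omega(t,\varepsilon)$.

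By Baire's theorem again, some $h$ lies in $\Omega(t,1/k)$ for all $k$ and all $t$ from a countable dense subset of the preannihilator of $A'$. Then ${\mathcal F}_{a(h)}\subseteq A'$, and the reverse inclusion is trivial.
\end{proof}

The two entries of a L\"uders pair commute, and a pair has the L\"uders property \cite{BS}. So the number three can not be lowered in Theorem \ref{thA} or in Theorem \ref{thB}. Combining Theorem \ref{thB} with the characterizations of nuclearity and amenability by injectivity \cite{BO}, we obtain the following corollary. By \cite{E}, the triple in (ii) can not in general be replaced by a finitely supported random walk on the group.

\begin{co}(i) A separable unital C$^*$-algebra $A$ is nuclear if and only if for each representation $\pi$ there is a L\"uders triple $a$ in $\pi(A)$ with $\fixa=\pi(A)'$.

(ii) A countable group $\Gamma$ is amenable if and only if there is a L\"uders triple $a$ in ${\rm C}^*_r(\Gamma)$ whose fixed points on $\ell^2(\Gamma)$ are exactly the operators commuting with left translations.
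\end{co}

If $a$ generates $M$, then $\fixa$ with the product $E_a(xy)$ is an injective von Neumann algebra with separable predual, which contains $M'$ \cite{CE}, \cite{I}. For properly infinite $M$ nothing more can be said.

\begin{theorem}\label{thC}Let $M\subseteq\bh$ be a properly infinite von Neumann algebra. Let $N$ be any injective von Neumann algebra with separable predual which contains $M'$ as a unital von Neumann subalgebra. Then there are a L\"uders tuple $a$ generating $M$ and a unital complete order isomorphism $N\to\fixa$ which is the identity on $M'$.
\end{theorem}

\begin{proof}Represent $N$ faithfully and normally with infinite multiplicity. Two faithful normal representations of $M'$ with properly infinite commutants are unitarily equivalent. So we may assume that $M'\subseteq N\subseteq\bh$ and that $N'\subseteq M$ is properly infinite. Write
$$\h=\h_0\otimes\ell^2(\bz^5),\ \ \ N'=Q_0\,\overline{\otimes}\,{\rm B}(\ell^2(\bz^5)),\ \ \ M=M_0\,\overline{\otimes}\,{\rm B}(\ell^2(\bz^5)),$$
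where $Q_0\subseteq M_0$ are properly infinite and $Q_0$ is injective. By Theorem \ref{thB} there is a triple $b$ in $Q_0$ with ${\mathcal F}_b=Q_0'$. Let $\Psi$ be the average of the following thirteen maps: $\Psi_{b\otimes1}$, the conjugations by the ten unit translations of $\bz^5$, and the conjugations by $1\otimes v$ and $1\otimes v^*$, where $v$ is the multiplication by an injective character of $\bz^5$.

These thirteen contractions commute. For any contraction $T$ we have $\|(T-1)e^{t(T-1)}\|\to0$ as $t\to\infty$, as one sees from the exponential series. So an operator fixed by $P_t=e^{t(\Psi-1)}$ for all $t$ is fixed by each of the thirteen maps. Hence the space of fixed points of $\Psi$ is $Q_0'\otimes1=N$.

Let $p$ be the projection onto the copy of $\h_0$ at $0\in\bz^5$. Then $P_t(p)$ is the multiplication by the heat kernel of a simple random walk on $\bz^5$, so $\|P_t(p)\|=O(t^{-5/2})$. By \cite{W} the properly infinite algebra $pMp$ is singly generated, hence generated by two unitaries. Extend them by $1-p$ to unitaries $w_1,w_2\in M$. Let $\Theta$ be the average of the conjugations by $w_1^{\pm1},w_2^{\pm1}$, and put $V=\Theta-1$. Since $(1-p)V(x)(1-p)=0$ for all $x$, the Schwarz inequality gives $\|P_tV\|\leq4\|P_t(p)\|^{1/2}$. Thus $c=\int_0^{\infty}\|P_tV\|\,dt$ is finite.

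Choose $\varepsilon>0$ with $\varepsilon c<1$, and consider the unital completely positive maps $\tilde P_t=e^{t(\Psi-1+\varepsilon V)}$. We compare the two semigroups by Cook's method from scattering theory. Duhamel's formula reads
\begin{equation}\label{41}\tilde P_t-P_t=\varepsilon\int_0^tP_rV\tilde P_{t-r}\,dr=\varepsilon\int_0^t\tilde P_rVP_{t-r}\,dr.\end{equation}
Multiplying by $V$ on the right and integrating, we get $\int_0^{\infty}\|\tilde P_tV\|\,dt\leq c/(1-\varepsilon c)$. Let $\mathcal F$ be the space of fixed points of $\tilde\Psi=(\Psi+\varepsilon\Theta)/(1+\varepsilon)$. For $x\in N$ and $y\in\mathcal F$ the norm limits
$$W(x)=\lim_{t\to\infty}\tilde P_tx=x+\varepsilon\int_0^{\infty}\tilde P_tVx\,dt,\ \ \ W'(y)=\lim_{t\to\infty}P_ty=y-\varepsilon\int_0^{\infty}P_tVy\,dt$$
exist. They define unital completely positive maps $W:N\to\mathcal F$ and $W':\mathcal F\to N$ which fix $M'$. The functions $\|P_sV\|$ and $\|\tilde P_sV\|$ decrease to $0$, so by (\ref{41}) $P_s\tilde P_tV\to0$ and $\tilde P_sP_tV\to0$ as $s\to\infty$, for each $t$. By dominated convergence $W'W(x)=x$ and $WW'(y)=y$.

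Finally, $\frac12(uxu^*+u^*xu)=hxh+kxk$ if $h$ and $k$ are the real and imaginary parts of $u$. So $\tilde\Psi(x)=\sum_{j=1}^mh_jxh_j$, where the $h_j$ are selfadjoint, generate $M$, and satisfy $\sum h_j^2=1$. The operators $(1\pm h_j)/\sqrt{2m+2}$ form a L\"uders tuple $a$ with $\Psi_a=(m+\tilde\Psi)/(m+1)$, and so $\fixa=\mathcal F$.
\end{proof}

\medskip
{\bf Problem.} Can the tuple in Theorem \ref{thC} be chosen to be a triple in a prescribed weakly dense C$^*$-subalgebra of $M$?

\section{The case of two observers}

Suppose that two observers choose settings $x\in X$ and $y\in Y$ and obtain results $k$ and $l$, all from finite sets. A {\em correlation} is a family of probability distributions $P(k,l|x,y)$. It is {\em non-signalling} if $\sum_lP(k,l|x,y)$ does not depend on $y$ and $\sum_kP(k,l|x,y)$ does not depend on $x$.

Let the observers use L\"uders tuples $a^x$ and $b^y$ on the same space $\h$. Each entry of a tuple is labelled by a result, and we write $i\mapsto k$ if the entry with index $i$ has the label $k$. We say that the two families {\em do not disturb each other} (compare \cite{HW}) if
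\begin{equation}\label{51}\Psi_{a^x}((b^y_j)^2)=(b^y_j)^2\ \ \ \mbox{and}\ \ \ \Psi_{b^y}((a^x_i)^2)=(a^x_i)^2\ \ \ \mbox{for all}\ x,y,i,j.\end{equation}
This means that, in every state, the statistics of each measurement are the same whether or not the other observer has measured before. We call $P$ {\em realizable} if there are such families and a unit vector $\xi$ with
\begin{equation}\label{52}P(k,l|x,y)=\sum_{i\mapsto k,\ j\mapsto l}\|b^y_ja^x_i\xi\|^2=\sum_{i\mapsto k,\ j\mapsto l}\|a^x_ib^y_j\xi\|^2.\end{equation}
Realizable correlations are non-signalling. If the tuples of one observer have the L\"uders property, then (\ref{51}) makes the two families commute. The Clauser--Horne--Shimony--Holt expression is then at most $2\sqrt2$ \cite{Ts}, while on non-signalling correlations its maximum is $4$ \cite{PR}.

\begin{theorem}\label{thD}Every non-signalling correlation in which all the probabilities $P(k,l|x,y)$ are positive is realizable.
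\end{theorem}

If the coefficients were not required to be positive, the first observer could simply write the setting and the result into a memory, to be read by the second. Positive coefficients which write a record must also erase it with some probability. We make this probability small by keeping the record in a tree whose root has many children, and we let the remaining error flow to infinity along the tree.

\begin{proof}{\em A reduction.} Direct sums show that the realizable correlations form a convex set (entries equal to $0$ may be added to the tuples). A convex set in a finite dimensional space contains the relative interior of its closure. So it suffices to approximate every non-signalling $P$ with rational probabilities. Let $N\geq2$ be a common denominator. Partition $\{1,\ldots,N\}$ into sets $I^x_k$ of sizes $N\sum_lP(k,l|x,y)$, and also into sets $J^y_l$ of sizes $N\sum_kP(k,l|x,y)$. There are permutations $\pi_{xy}$ with $|\pi_{xy}(I^x_k)\cap J^y_l|=NP(k,l|x,y)$. Since results can be merged, it is enough to approximate the correlation
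\begin{equation}\label{53}P(k,l|x,y)=N^{-1}\delta_{l,\pi_{xy}(k)}\ \ \ (k,l=1,\ldots,N).\end{equation}
(A reduction of this kind is used in \cite{FW}.) Fix $0<\mu<1$. Let $R$ be a large integer and $\eta=2R^{-1/2}$. The constants in the estimates below depend only on $N$ and $\mu$.

{\em The trees.} Let $S$ be a tree whose root $o$ has $R$ children of type $(x,k)$ for each $x\in X$ and $k\leq N$. Every other vertex has two children, of the same type as itself. Let $S_x$ be the subtree formed by $o$ and the vertices of the types $(x,k)$, $k\leq N$. Define $T$ and $T_y$ in the same way, with types $(y,l)$, and let $\h=\ell^2(S)\otimes\ell^2(T)$. We write $\xi_v$ for the basis vector at $v$ and $|v|$ for the distance from $v$ to the root. An edge has {\em level} $m$ if its ends are at the distances $m$ and $m+1$, and it has the type of its outer end. The types $(x,k)$ and $(y,l)$ {\em match} if $l=\pi_{xy}(k)$, and each root matches everything in the other tree.

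{\em The measurements.} For an edge $e$ of level $m$ in one tree and a vertex $w$ with $|w|=n$ in the other, we define a matrix $G_e(w)$ acting on the two ends of $e$, the inner end first. If $e$ and $w$ match, let
$$G_e(w)=\left[\begin{array}{cc}\eta^2\alpha_n&\eta t_0(n)\\ \eta t_0(n)&1\end{array}\right]\ \ (m=0),\ \ \ \ G_e(w)=\left[\begin{array}{cc}1&t_m(n)\\ t_m(n)&1\end{array}\right]\ \ (m\geq1).$$
If they do not match, replace $t_m(n)$ by $0$ and $\alpha_n$ by $\beta_n=(1-\alpha_n)/(N-1)$. The real numbers $\alpha_n$ and $t_m(n)$ will be chosen so that all these matrices are positive definite, with
$$\alpha_0=\frac1N,\ \ \ \alpha_1=\mu+\frac{1-\mu}{N},\ \ \ t_0(0)=\sqrt{\mu/N},\ \ \ t_m(0)=\frac12\ \ (m\geq1).$$
Let $G^+_e=G_e$, and let $G^-_e$ be obtained by changing the sign of the off-diagonal entries. We extend these matrices by $0$ to the whole tree.

Divide the edges of $S_x$ into finitely many classes $c$, each consisting of disjoint edges, so that every edge at the root is a class by itself. With $p_w$ the projection onto $\bc\xi_w$, put
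$$a^x_{c,\pm}=8^{-1/2}\sum_{w\in T}\sum_{e\in c}G^{\pm}_e(w)^{1/2}\otimes p_w.$$
The sum of the squares of these operators is the multiplication by a function on $S$. It equals $1$ at the root (because $R\eta^2=4$), $3/4$ on the rest of $S_x$, and $0$ elsewhere. We complete the L\"uders tuple $a^x$ by one more entry, which is again a function on $S$. The two entries belonging to a root edge of type $(x,k)$ get the label $k$, and the others are labelled arbitrarily. The tuples $b^y$ are defined in the same way, with the trees interchanged and the same numbers $\alpha_n$, $t_m(n)$. By symmetry we need only arrange the first equality in (\ref{51}).

{\em The equations.} Regard operators on $\h$ as matrices indexed by $T$. The map $\Psi_{a^x}$ acts on each entry separately, and the entries of the effects of $b^y$ are multiplications by functions $g$ on $S$. Consider the entry at $(w,w')$. Let $\gamma_e$ be the product of the off-diagonal entries of $G_e(w)^{1/2}$ and $G_e(w')^{1/2}$, and put
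$$\kappa(v)=\frac12\sum_{e\ni v}\|(G_e(w)^{1/2}-G_e(w')^{1/2})\xi_v\|^2,$$
where $e$ runs over the edges of $S_x$. When the two signs are added, the off-diagonal terms cancel. Using that the effects of $a^x$ add up to $1$ both at $w$ and at $w'$, we find that $\Psi_{a^x}$ changes $g$ by one quarter of the function on the left side of
\begin{equation}\label{54}\sum_{e=\{v,u\}}\gamma_e\,(g(u)-g(v))-\kappa(v)g(v)=0\ \ \ (v\in S_x),\end{equation}
and does not change it outside $S_x$. So we have to satisfy (\ref{54}). Up to constant factors there are three kinds of entries.

(a) $w=w'$ and $g$ is constant. Then $\kappa=0$ and (\ref{54}) holds.

(b) $w=w'=o$, and $g(v)$ is $\alpha_{|v|}$ or $\beta_{|v|}$, according to whether or not $v$ matches a given type $(y,l)$. Again $\kappa=0$. At the root (\ref{54}) holds, since exactly one type $(x,k)$ matches and $\alpha_1+(N-1)\beta_1=N\alpha_0$. The number $\gamma_e$ has one value $\gamma'\leq\eta^2$ on level $0$, and one value $\gamma''>0$, independent of $\eta$, on all other levels. So (\ref{54}) holds at the other vertices if we define
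\begin{equation}\label{55}\alpha_{n+1}-\alpha_n=2^{-n}(\gamma'/\gamma'')(\alpha_1-\alpha_0)=O(\eta^22^{-n})\ \ \ (n\geq1).\end{equation}

(c) $\{w,w'\}$ is an edge of level $n$, say with outer end $w'$. Here $g(v)=t_n(|v|)$ if $v$ matches $w'$, and $g(v)=0$ otherwise. Since $\gamma_e=0$ when $e$ does not match $w'$, (\ref{54}) holds at the vertices which do not match. On the matching part, $\gamma_e=\gamma_m$ depends only on the level $m$ of $e$, and $\kappa(v)=\kappa_m$ only on $m=|v|$. So (\ref{54}) says that $g_m=t_n(m)$ satisfies
\begin{equation}\label{56}R\gamma_0(g_1-g_0)=\kappa_0g_0\end{equation}
and $2\gamma_m(g_{m+1}-g_m)=\gamma_{m-1}(g_m-g_{m-1})+\kappa_mg_m$ for $m\geq1$. The latter equations are equivalent to
\begin{equation}\label{57}2^m\gamma_m(g_{m+1}-g_m)=\gamma_0(g_1-g_0)+\sum_{i=1}^m2^{i-1}\kappa_ig_i\ \ \ (m\geq1).\end{equation}
The system is nonlinear, since its coefficients depend on the numbers $t_i(n)$ and $t_i(n+1)$.

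{\em Solving the equations.} For a positive definite $2\times2$ matrix we have $G^{1/2}=(G+\sqrt{\det G})/({\rm tr}\,G+2\sqrt{\det G})^{1/2}$. Hence for $\alpha>t^2$
$$\left[\begin{array}{cc}\eta^2\alpha&\eta t\\ \eta t&1\end{array}\right]^{1/2}=\left[\begin{array}{cc}0&0\\0&1\end{array}\right]+\eta Q(\eta,\alpha,t),\ \ \ \ Q(0,\alpha,t)=\left[\begin{array}{cc}\sqrt{\alpha-t^2}&t\\ t&0\end{array}\right],$$
where $Q$ is smooth up to and including $\eta=0$.

For $n=0$ the only unknown in (\ref{56}) is $t=t_0(1)$. Put $Q^0=Q(\eta,\alpha_0,t_0(0))$ and $Q^1=Q(\eta,\alpha_1,t)$. The equation can then be written as
$$Q^0_{11}\left(Q^1_{11}+(N-1)\sqrt{\beta_1}\right)+Q^0_{12}Q^1_{12}\,t/t_0(0)=1.$$
At $\eta=0$ we have $Q^0_{11}=\sqrt{\beta_1}$, and the equation becomes $\sqrt{\beta_1(\alpha_1-t^2)}=\alpha_1-t^2$. It has the simple root $t=\sqrt{\mu}$, since $\alpha_1-\mu=\beta_1$. So for small $\eta$ there is a solution $t_{\eta}$, and $t_{\eta}\to\sqrt{\mu}$ as $\eta\to0$.

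Let $K$ be the set of all arrays $t=(t_m(n))_{m,n\geq0}$ which have the prescribed values $t_m(0)$ and satisfy
$$t_0(1)=t_{\eta},\ \ \ |t_m(n+1)-t_m(n)|\leq\eta2^{-m-n}\ \ \mbox{for}\ (m,n)\ne(0,0).$$
It is convex, and compact in the product topology. For small $\eta$ and $t\in K$, the numbers $t_m(n)$ with $m\geq1$ are close to $1/2$, and $(\alpha_n,\beta_n,t_0(n))$ is close to $(\alpha_1,\beta_1,\sqrt{\mu})$ for $n\geq1$. So all $G_e(w)$ are positive definite. Moreover, in the equations with index $n$, the numbers $R\gamma_0$ and $\gamma_m$ ($m\geq1$) lie between two positive constants, and
\begin{equation}\label{58}\kappa_m=O(\eta^24^{-m-n})\ \ \ \mbox{for}\ (m,n)\ne(0,0).\end{equation}
Indeed, $\|G_e(w)^{1/2}-G_e(w')^{1/2}\|$ is $O(\eta2^{-m-n})$ for a matching edge of level $m\geq1$. For each of the $NR=4N\eta^{-2}$ edges at the root it is $O(\eta)$ if $n=0$, and by (\ref{55}) it is $O(\eta^22^{-n})$ if $n\geq1$.

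Given $t\in K$ and $n\geq0$, compute the coefficients from $t$, and solve (\ref{56}) and (\ref{57}) recursively, starting with $g_0=t_n(0)$. If $n=0$, then $g_1=t_{\eta}$. If $n\geq1$, then $g_1-g_0=O(\eta^24^{-n})$. In both cases $\gamma_0(g_1-g_0)=O(\eta^24^{-n})$. As long as $|g_i|\leq2$ for $i\leq m$, (\ref{57}) and (\ref{58}) give
$$|g_{m+1}-g_m|\leq C\eta^22^{-m}4^{-n}\ \ \ (m\geq1).$$
For small $\eta$ this bound keeps $|g_{m+1}|\leq2$, so by induction it holds for all $m\geq1$. Hence, if $\eta$ is small enough, the array $\tilde t_n(m)=g_m$ belongs to $K$. Each entry of $\tilde t$ is a continuous function of finitely many entries of $t$. By the Schauder--Tychonoff theorem the map $t\mapsto\tilde t$ has a fixed point, and for this array (\ref{51}) holds.

{\em The correlation.} Let $\xi=\xi_o\otimes\xi_o$. On vectors whose $S$-coordinate is the root, only the entries of $a^x$ belonging to root edges are nonzero, and likewise for $b^y$. For $e=\{o,u\}$ we have
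$$a^x_{e,\pm}\xi=(2R)^{-1/2}(Q^0_{11}\xi_o\pm Q^0_{12}\xi_u)\otimes\xi_o.$$
The $(o,o)$ entry of $\sum_{j\mapsto l}(b^y_j)^2$ is the function $g$ from (b). So the first sum in (\ref{52}) equals
$$(Q^0_{11})^2N^{-1}+(Q^0_{12})^2(\beta_1+\mu\,\delta_{l,\pi_{xy}(k)}).$$
By symmetry the second sum has the same value, so this correlation is realizable. As $R\to\infty$ it tends to $(1-\mu^2)N^{-2}+\mu^2N^{-1}\delta_{l,\pi_{xy}(k)}$, which tends to (\ref{53}) as $\mu\to1$.
\end{proof}

\begin{re}The hypothesis that the probabilities are positive can not be omitted: the Popescu--Rohrlich box, in which $x,y,k,l\in\{0,1\}$ and $k+l\equiv xy\pmod 2$, is not realizable. Suppose it were. Let $B_y=\sum_{j\mapsto1}(b^y_j)^2$ and $\h_{ll'}=\ker(B_0-l)\cap\ker(B_1-l')$ for $l,l'\in\{0,1\}$. These four spaces are mutually orthogonal. The kernel of a positive fixed point of $\Psi_a$ is invariant under the entries of $a$, so all $a^x_i$ leave the four spaces invariant. If $i\mapsto k$, then $a^x_i\xi\in\h_{k,k+x}$, with the index taken modulo $2$. Thus $\xi=\sum_i(a^x_i)^2\xi$ lies in $\h_{00}\oplus\h_{11}$ (take $x=0$) and also in $\h_{01}\oplus\h_{10}$ (take $x=1$), a contradiction. So the set of realizable correlations is dense in the non-signalling polytope, but in general not closed.
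\end{re}

\medskip
{\bf Problem.} The length of the tuples in Theorem \ref{thD} depends on the correlation. If all tuples are pairs, then (\ref{51}) implies commutativity. Can two noncommuting L\"uders triples satisfy (\ref{51})?

\begin{thebibliography}{99}

\bibitem{AGG} A. Arias, A. Gheondea and S. Gudder, {\em Fixed points of quantum operations}, J. Math. Phys. {\bf 43} (2002), 5872--5881.

\bibitem{BO} N. P. Brown and N. Ozawa, {\em C$^*$-algebras and finite-dimensional approximations}, GSM {\bf 88}, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{BS} P. Busch and J. Singh, {\em L\"uders theorem for unsharp quantum measurements}, Phys. Lett. A {\bf 249} (1998), 10--12.

\bibitem{CE} M.-D. Choi and E. G. Effros, {\em Injectivity and operator spaces}, J. Funct. Anal. {\bf 24} (1977), 156--209.

\bibitem{Ts} B. S. Cirel'son (Tsirelson), {\em Quantum generalizations of Bell's inequality}, Lett. Math. Phys. {\bf 4} (1980), 93--100.

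\bibitem{C} A. Connes, {\em Classification of injective factors}, Ann. of Math. {\bf 104} (1976), 73--115.

\bibitem{DP} S. Das and J. Peterson, {\em Poisson boundaries of II$_1$ factors}, Compos. Math. {\bf 158} (2022), 1746--1776.

\bibitem{E} A. Erschler, {\em Liouville property for groups and manifolds}, Invent. Math. {\bf 155} (2004), 55--80.

\bibitem{FW} M. Forster and S. Wolf, {\em Bipartite units of nonlocality}, Phys. Rev. A {\bf 84} (2011), 042112.

\bibitem{FHTV} J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi, {\em Choquet--Deny groups and the infinite conjugacy class property}, Ann. of Math. {\bf 190} (2019), 307--320.

\bibitem{G} J. Glimm, {\em Type I C$^*$-algebras}, Ann. of Math. {\bf 73} (1961), 572--612.

\bibitem{HW} T. Heinosaari and M. M. Wolf, {\em Nondisturbing quantum measurements}, J. Math. Phys. {\bf 51} (2010), 092201.

\bibitem{I} M. Izumi, {\em Non-commutative Poisson boundaries}, Discrete geometric analysis, Contemp. Math. {\bf 347}, Amer. Math. Soc., Providence, RI, 2004, 69--81.

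\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, {\em Random walks on discrete groups: boundary and entropy}, Ann. Probab. {\bf 11} (1983), 457--490.

\bibitem{LW} W. Liu and J. Wu, {\em On fixed points of L\"uders operation}, J. Math. Phys. {\bf 50} (2009), 103531.

\bibitem{L} T. A. Loring, {\em Lifting solutions to perturbing problems in C$^*$-algebras}, Fields Inst. Monogr. {\bf 8}, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{LP} R. Lyons and Y. Peres, {\em Probability on trees and networks}, Cambridge Univ. Press, New York, 2016.

\bibitem{M} B. Magajna, {\em Fixed points of normal completely positive maps on $\bh$}, J. Math. Anal. Appl. {\bf 389} (2012), 1291--1302.

\bibitem{PR} S. Popescu and D. Rohrlich, {\em Quantum nonlocality as an axiom}, Found. Phys. {\bf 24} (1994), 379--385.

\bibitem{R} J. Rosenblatt, {\em Ergodic and mixing random walks on locally compact groups}, Math. Ann. {\bf 257} (1981), 31--42.

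\bibitem{T} M. Takesaki, {\em Theory of operator algebras I, III}, Springer-Verlag, Berlin, 1979, 2003.

\bibitem{V} D.-V. Voiculescu, {\em Capacity and the quasicentral modulus}, arXiv:2107.11924.

\bibitem{W} W. Wogen, {\em On generators for von Neumann algebras}, Bull. Amer. Math. Soc. {\bf 75} (1969), 95--99.

\bibitem{Z} S. Zhou, {\em Noncommutative Poisson boundaries, ultraproducts and entropy}, arXiv:2306.12763.

\bibitem{Z2} S. Zhou, {\em A Poisson boundary solution to Connes' bicentralizer conjecture and Kadison's problem on MASA}, arXiv:2611.24787.

\end{thebibliography}
\end{document}
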